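\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\Large\bfseries Exponential integrability and exit times\\ without a radial It\^o formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the exponential, concentration and exit time estimates of Thalmaier and Thompson for diffusions on Riemannian foliations and on $\mathrm{RCD}^*(K,N)$ spaces, with the same hypotheses and constants. The exponential bound is itself a weak supersolution of the heat equation. Truncating it at a constant level gives a bounded supermartingale, from which all three estimates follow. Neither stochastic calculus nor moment estimates are used.
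\end{abstract}

\section*{Introduction}

Let $X$ be a diffusion with generator $L$, let $r$ be the distance from a fixed point and suppose that $Lr^2\leq\nu+\lambda r^2$. Put $\Lambda(t):=(e^{\lambda t}-1)/(\lambda t)$, with value $1$ when $\lambda t=0$. The main theorem of Thalmaier and Thompson \cite{TT} is the exponential estimate
\begin{equation}\label{eq:exp}
\E^x\left[e^{\frac{\theta}{2}r^2(X_t)}\right]\leq\left(1-\theta t\Lambda(t)\right)^{-\frac{\nu}{2}}\exp\left(\frac{\theta r^2(x)e^{\lambda t}}{2(1-\theta t\Lambda(t))}\right)
\end{equation}
for every starting point $x$ and all $t,\theta\geq0$ with $\theta t\Lambda(t)<1$. It comes with the concentration inequality
\begin{equation}\label{eq:conc}
\limsup_{R\to\infty}\frac{1}{R^2}\log\PP^x\{r(X_t)\geq R\}\leq-\frac{1}{2t\Lambda(t)}
\end{equation}
for $t>0$ and, when $\lambda\geq0$, the exit time estimate
\begin{equation}\label{eq:exit}
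\PP^x\Big\{\sup_{s\leq t}r(X_s)\geq R\Big\}\leq(1-\delta)^{-\frac{\nu}{2}}\exp\left(\frac{r^2(x)\delta e^{\lambda t}}{2(1-\delta)t\Lambda(t)}-\frac{\delta R^2}{2t\Lambda(t)}\right)
\end{equation}
for $t>0$ and $\delta\in(0,1)$. For \eqref{eq:exit} the hypothesis is needed only on the ball of radius $R$. These estimates are established in \cite{TT} for Riemannian foliations, for their sub-Riemannian limits and for $\mathrm{RCD}^*(K,N)$ spaces.

The proof in \cite{TT}, modelled on \cite{Thompson}, has two stages. The first is an It\^o formula for the non-smooth function $r$, supplied by \cite{BGKNT} for foliations and by \cite{KK} for metric measure spaces. The second is an induction bounding each even moment by a Laguerre polynomial, followed by a summation. Moment estimates are also the route taken in the later articles \cite{Baumgarth,Baudoin}. A familiar way to shorten the second stage is to apply It\^o's formula to a time-dependent function of $r^2$; see \cite{CCR} and \cite{Junne} for arguments of this type in Euclidean space and on Riemannian manifolds. That leaves the first stage, which is the harder one. In \cite[Section 3]{BGKNT}, for instance, it involves the polarity of the base point, a decomposition of the path at its visits to the cut locus, martingale representation and the construction of a local time.

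In this article both stages are removed. Denote the right-hand side of \eqref{eq:exp} by $U_t(x)$. One differentiation shows that $U$ is a weak supersolution of the heat equation. For a constant $C$ the function $(C-U_t)^+$ has compact support, so one energy inequality compares it with the heat semigroup. There are no boundary terms, and neither integrability nor non-explosion has to be known beforehand. The conclusion is that $C\wedge U_{t-s}(X_s)$ is a supermartingale. Sending $C$ to infinity gives \eqref{eq:exp}, and sending $C$ to $e^{\theta R^2/2}$ gives \eqref{eq:exit}.

Section \ref{sec:fol} carries this out for foliations, starting from the inequality off the cut locus that is assumed in \cite{TT}. Section \ref{sec:mms} applies the same argument to $\mathrm{RCD}^*(K,N)$ spaces, where the starting inequality is Gigli's Laplacian comparison theorem.

The individual ideas are classical, and the contribution lies in combining them so as to bypass the radial process. The function $U$ is the moment generating function of Feller's square-root diffusion \cite{Feller}. Unbounded supersolutions are the basis of Khasminskii's test \cite{Khasminskii}. Testing against a positive part is the usual proof of the weak parabolic maximum principle, for which see \cite{GH} in the context of Dirichlet forms. The treatment of the cut locus descends from Calabi's barriers \cite{Calabi}; see also \cite{MMU}. A distributional comparison on foliations is used in \cite{BY} to prove non-explosion.

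\section{Riemannian foliations}\label{sec:fol}

We work in the setting of \cite[Section 1]{TT}. Thus $(M,g)$ is a complete connected Riemannian manifold with volume measure $\mu$, carrying a totally geodesic Riemannian foliation with vertical bundle $\cV$, horizontal bundle $\cH$ and hypoelliptic horizontal Laplacian $\Delta_\cH$. Let $r_\epsilon$ be the distance from a point $x_0$ in the metric $g_\epsilon=g_\cH\oplus\frac1\epsilon g_\cV$ and let $\Cut_\epsilon$ be the corresponding cut locus of $x_0$. As $\epsilon\downarrow0$ the functions $r_\epsilon$ increase to the sub-Riemannian distance $r_0$ from $x_0$.

The operator $L=\frac12\Delta_\cH$ is the generator of the form
\[
\cE(f,\phi):=\frac12\int\Gamma(f,\phi)\,d\mu,\qquad\Gamma(f,\phi):=g(\nabla_\cH f,\nabla_\cH\phi),
\]
whose domain $\cF$ is the closure of $C_c^\infty(M)$. Let $X$ be the associated diffusion and $\zeta$ its lifetime. Distance functions are given the value $+\infty$ at the cemetery point.

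Fix $\epsilon>0$, let $d$ be the distance of $g_\epsilon$ and write $r=r_\epsilon$ and $B_R=\{r<R\}$ for $0<R\leq\infty$. Denote by $\Lip_c(B_R)$ the Lipschitz functions with compact support in $B_R$. We shall use the following standard facts.
\begin{itemize}
\item[(\textbf{P1})] Closed balls are compact, $\Lip_c(M)$ is a dense subspace of $\cF$ and $\Gamma(r,r)\leq1$ almost everywhere.
\item[(\textbf{P2})] $\cE$ is a strongly local Dirichlet form. In particular $\Gamma$ extends to functions locally in $\cF$, obeys the product and chain rules and satisfies $\Gamma(f,f^+)=\Gamma(f^+,f^+)$, and $\cE(f,\phi)$ is defined for such $f$ whenever $\phi\in\cF$ has compact support.
\item[(\textbf{P3})] For $f\in C_c(M)$, the function $P_tf(x):=\E^x[f(X_t)\mathbf{1}_{\{t<\zeta\}}]$ is a continuous version of $e^{tL}f$.
\end{itemize}
Here (\textbf{P1}) holds because $g_\epsilon$ is complete and $\Gamma(f,f)$ is at most the squared $g_\epsilon$-norm of $df$, while (\textbf{P3}) holds because the heat kernel is smooth.

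\subsection{Comparison across the cut locus}

For constants $\nu\geq0$ and $\lambda\in\R$, the weak form of the inequality $Lr^2\leq\nu+\lambda r^2$ on $B_R$ is
\begin{equation}\label{eq:weak}
-\cE(r^2,\phi)\leq\int(\nu+\lambda r^2)\phi\,d\mu\qquad\text{for all }0\leq\phi\in\Lip_c(B_R).
\end{equation}

\begin{lemma}\label{lem:cut}
If $\frac12\Delta_\cH r^2\leq\nu+\lambda r^2$ on $B_R\setminus\Cut_\epsilon$, then \eqref{eq:weak} holds.
\end{lemma}

\begin{proof}
Recall that $\Cut_\epsilon$ is a closed null set, not containing $x_0$, off which $r^2$ is smooth. Given $y_0\in\Cut_\epsilon$, take a geodesic sphere $S$ about $y_0$ whose radius is less than $r(y_0)$ and less than half the injectivity radius at each point of $S$. For $y$ near $y_0$, a minimizing geodesic from $x_0$ to $y$ crosses $S$, so
\[
r^2(y)=\min_{z\in S}\,\big(r(z)+d(z,y)\big)^2.
\]
On a small coordinate ball about $y_0$ the functions being minimized are smooth, with second derivatives bounded uniformly in $z$. Hence $r^2-c|y|^2$ is concave there for some $c$, and so has non-positive distributional Hessian. Now $L=a^{ij}\partial_i\partial_j+b^i\partial_i$ with smooth coefficients and $(a^{ij})\geq0$, and $r^2$ is locally Lipschitz. It follows that the distribution $Lr^2$ is locally bounded above by a constant.

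Locally, therefore, $Lr^2$ is a signed measure $\sigma$ with $\sigma\leq c'\mu$. The restriction of $\sigma$ to the null set $\Cut_\epsilon$ is thus non-positive, and its restriction to $B_R\setminus\Cut_\epsilon$ is at most $(\nu+\lambda r^2)\mu$ by hypothesis. This is \eqref{eq:weak} for smooth $\phi$, and mollification gives it for Lipschitz $\phi$.
\end{proof}

From here on, the statements about $r$ use only (\textbf{P1})--(\textbf{P3}) and \eqref{eq:weak}.

\subsection{A bounded supermartingale}

For Brownian motion on $\R^n$, with $\nu=n$ and $\lambda=0$, estimate \eqref{eq:exp} is an equality, so its right-hand side solves the heat equation. This suggests looking at the equation it satisfies in general. Fix $t,\theta>0$ with $\theta t\Lambda(t)<1$. Since $s\Lambda(s)=\int_0^se^{\lambda u}du$ is increasing, for $0\leq s\leq t$ and $z\geq0$ we may define
\[
a(s):=\frac{\theta e^{\lambda s}}{1-\theta s\Lambda(s)},\qquad F_s(z):=(1-\theta s\Lambda(s))^{-\frac\nu2}e^{a(s)z/2},\qquad U_s:=F_s(r^2).
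\]
Then $U_0=e^{\theta r^2/2}$ and $U_t(x)$ is the right-hand side of \eqref{eq:exp}. From $\partial_sa=\lambda a+a^2$ we obtain
\begin{equation}\label{eq:pde}
\partial_sF=\tfrac a2(\nu+\lambda z+az)F=(\nu+\lambda z)F'+2zF'',
\end{equation}
where primes denote derivatives in $z$. Observe that $F',F''\geq0$. If $\lambda\geq0$ then also $\partial_sF\geq0$, so that $U_s\geq U_0$.

\begin{lemma}\label{lem:main}
Suppose \eqref{eq:weak} holds. Let $C>0$ be such that the sets $\{U_s\leq C\}$, $0\leq s\leq t$, all lie in one compact set $Q\subset B_R$. Then
\[
Z_s:=C\wedge U_{t-s}(X_s),\qquad0\leq s\leq t,
\]
is a right-continuous supermartingale under $\PP^x$, for every $x\in M$.
\end{lemma}

\begin{proof}
For $0\leq\phi\in\Lip_c(B_R)$, the chain and product rules give
\[
-\cE(U_s,\phi)=-\cE\big(r^2,F_s'(r^2)\phi\big)+\int2r^2\,\Gamma(r,r)F_s''(r^2)\phi\,d\mu .
\]
Applying \eqref{eq:weak} to the first term and $\Gamma(r,r)\leq1$ to the second, we find by \eqref{eq:pde} that
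\begin{equation}\label{eq:super}
-\cE(U_s,\phi)\leq\int\phi\,\partial_sU_s\,d\mu.
\end{equation}
This extends to every non-negative $\phi\in\cF$ vanishing off $Q$. Indeed, take $\phi_k\in\Lip_c(M)$ converging to $\phi$ in $\cF$ and $0\leq\eta\in\Lip_c(B_R)$ equal to $1$ on $Q$. Then $\eta\phi_k^+$ is bounded in $\cF$ and converges to $\phi$ in $L^2$, hence weakly in $\cF$.

Put $w_s:=(C-U_s)^+\in\Lip_c(M)$. Fix $s<t$ and for $0\leq h\leq t-s$ set
\[
f_h:=C-U_{s+h}-P_hw_s.
\]
Since $P_hw_s\geq0$ we have $f_h^+=(w_{s+h}-P_hw_s)^+$. So $f_h^+$ belongs to $\cF$ and vanishes off $Q$, and $f_0^+=0$. By the spectral theorem, $h\mapsto f_h\in L^2(Q)$ is continuous, and differentiable for $h>0$. Using \eqref{eq:super} with $\phi=f_h^+$,
\[
\frac12\frac{d}{dh}\int(f_h^+)^2d\mu=-\int f_h^+\,\partial_hU_{s+h}\,d\mu+\cE(P_hw_s,f_h^+)\leq-\cE(f_h,f_h^+)=-\cE(f_h^+,f_h^+)\leq0.
\]
Thus $f_h^+=0$ almost everywhere, and everywhere by (\textbf{P3}). In other words,
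\[
w_{s+h}\leq P_hw_s\quad\text{on }M.
\]
By the Markov property $w_{t-s}(X_s)$ is a submartingale, where $w=0$ at the cemetery point. It is continuous before time $\zeta$ and zero from then on. Since $Z_s=C-w_{t-s}(X_s)$, the lemma follows.
\end{proof}

\subsection{Exponential estimate}

In view of Lemma \ref{lem:cut}, the next theorem contains \cite[Theorem 1.3]{TT}.

\begin{theorem}\label{th:exp}
Suppose \eqref{eq:weak} holds with $R=\infty$, $\nu\geq0$ and $\lambda\in\R$. Then $X$ does not explode and \eqref{eq:exp} holds. If $\lambda\geq0$, then $X_t$ may be replaced in \eqref{eq:exp} by $X_{t\wedge\tau}$, for any stopping time $\tau$.
\end{theorem}

\begin{proof}
We may assume $t,\theta>0$. As $U_s\geq e^{a(s)r^2/2}$ and $\min_{[0,t]}a>0$, Lemma \ref{lem:main} applies for every $C$. Hence
\[
\E^x\left[C\wedge e^{\frac\theta2r^2(X_t)}\right]=\E^x[Z_t]\leq Z_0\leq U_t(x),
\]
and letting $C\uparrow\infty$ proves \eqref{eq:exp}. The limiting integrand is infinite on $\{\zeta\leq t\}$, and every $t$ admits some $\theta>0$, so $\zeta=\infty$ almost surely. If $\lambda\geq0$ then $C\wedge U_0(X_{t\wedge\tau})\leq Z_{t\wedge\tau}$, and we conclude in the same way by optional stopping.
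\end{proof}

Passing to the sub-Riemannian limit gives \cite[Corollary 1.4]{TT}.

\begin{corollary}\label{cor:exp}
For each $\epsilon>0$ let $\nu_\epsilon\geq0$ and $\lambda_\epsilon\in\R$ satisfy
\begin{equation}\label{eq:eps}
\tfrac12\Delta_\cH r_\epsilon^2\leq\nu_\epsilon+\lambda_\epsilon r_\epsilon^2
\end{equation}
on $M\setminus\Cut_\epsilon$. If $(\nu_\epsilon,\lambda_\epsilon)\to(\nu,\lambda)$ as $\epsilon\downarrow0$, then \eqref{eq:exp} holds for $r_0$.
\end{corollary}

\begin{proof}
The strict inequality $\theta t\Lambda(t)<1$ persists with $\lambda_\epsilon$ in place of $\lambda$ when $\epsilon$ is small. Apply Lemma \ref{lem:cut} and Theorem \ref{th:exp} to $r_\epsilon$ and let $\epsilon\downarrow0$, using monotone convergence on the left.
\end{proof}

Although we have no need of them, the moment bounds of \cite[Theorems 1.1 and 1.2]{TT} follow by the same argument. For an integer $p\geq1$, the function $G:=2^p\partial_\theta^pF|_{\theta=0}$ solves the linear equation $\partial_sG=(\nu+\lambda z)G'+2zG''$ with $G_0(z)=z^p$. It is a polynomial in $z$ with non-negative coefficients and leading term $e^{p\lambda s}z^p$. So $G$ can replace $F$ in Lemma \ref{lem:main}, for every $C$, and under the hypothesis of Theorem \ref{th:exp} we get $\E^x[r^{2p}(X_t)]\leq G_t(r^2(x))$. The generating function of the Laguerre polynomials identifies this with the bound in \cite{TT}.

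\subsection{Concentration inequality}

The following is \cite[Theorem 1.5]{TT}, where the limit is to be read as an upper limit.

\begin{corollary}\label{cor:conc}
Inequality \eqref{eq:conc} holds for $r$ under the hypothesis of Theorem \ref{th:exp}, and for $r_0$ under that of Corollary \ref{cor:exp}.
\end{corollary}

\begin{proof}
As in \cite{TT}, Markov's inequality and \eqref{eq:exp} bound the probability by $e^{-\theta R^2/2}$ times a constant independent of $R$. The upper limit is therefore at most $-\theta/2$, for every positive $\theta<1/(t\Lambda(t))$.
\end{proof}

\subsection{Exit time estimate}

When the comparison is known only on a ball, we choose the level $C$ so that the truncation discards everything outside that ball.

\begin{theorem}\label{th:exit}
Suppose \eqref{eq:weak} holds for some $R<\infty$ and $\nu,\lambda\geq0$. Then \eqref{eq:exit} holds.
\end{theorem}

\begin{proof}
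Take $\theta=\delta/(t\Lambda(t))$, $0<\rho<R$ and $C=e^{\theta\rho^2/2}$. Since $U_s\geq U_0$ we have $\{U_s\leq C\}\subset\{r\leq\rho\}$. So Lemma \ref{lem:main} applies, and $Z_s=C$ whenever $r(X_s)>\rho$. The maximal inequality for non-negative supermartingales gives
\[
\PP^x\Big\{\sup_{s\leq t}r(X_s)\geq R\Big\}\leq\PP^x\Big\{\sup_{s\leq t}Z_s\geq C\Big\}\leq\frac{Z_0}{C}\leq e^{-\theta\rho^2/2}\,U_t(x).
\]
As $\rho\uparrow R$, the last expression tends to the right-hand side of \eqref{eq:exit}.
\end{proof}

In the limit we recover \cite[Theorem 1.6]{TT}.

\begin{corollary}
Let $0<R<\infty$. For each $\epsilon>0$ let $\nu_\epsilon,\lambda_\epsilon\geq0$ satisfy \eqref{eq:eps} on $\{r_\epsilon<R\}\setminus\Cut_\epsilon$. If $(\nu_\epsilon,\lambda_\epsilon)\to(\nu,\lambda)$ as $\epsilon\downarrow0$, then \eqref{eq:exit} holds for $r_0$.
\end{corollary}

\begin{proof}
For $0<\rho<R$ the events $\{\sup_{s\leq t}r_\epsilon(X_s)\geq\rho\}$ increase as $\epsilon\downarrow0$, and their union contains $\{\sup_{s\leq t}r_0(X_s)\geq R\}$. Bound their probabilities using Lemma \ref{lem:cut} and Theorem \ref{th:exit} with radius $\rho$. Then let $\epsilon\downarrow0$ and $\rho\uparrow R$, in that order.
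\end{proof}

\section{Metric measure spaces}\label{sec:mms}

Now let $(M,d,\mu)$ be an $\mathrm{RCD}^*(K,N)$ space with full support, where $K\in\R$ and $1\leq N<\infty$, as in \cite[Section 2]{TT}. The equivalent definitions are discussed in \cite{EKS}. Put $r=d(x_0,\cdot)$ and $\Gamma(f,\phi)=\langle Df,D\phi\rangle$, so that $\cE$ is the Cheeger energy, $\cF$ is its domain and $L=\frac12\Delta$. Let $X$ be the canonical diffusion, whose transition density is the heat kernel.

Properties (\textbf{P1})--(\textbf{P3}) belong to the basic theory of these spaces. Closed balls are compact by the Bishop--Gromov inequality \cite{EKS}. The Cheeger energy is a strongly local Dirichlet form in whose domain Lipschitz functions are dense \cite{AGS}, and a cut-off makes their supports compact. We have $\Gamma(r,r)\leq1$ since $r$ is $1$-Lipschitz. Finally, the heat kernel is jointly continuous \cite{Sturm,JLZ}.

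\subsection{Comparison theorem}

Here the Laplacian comparison theorem already has the weak form that we need. It is due to Gigli \cite[Corollary 5.15 and Remark 5.16]{Gigli}; see also \cite[Corollary 4.17]{CM}. Let $N>1$, $K^-:=\max\{-K,0\}$ and $\kappa:=\sqrt{K^-/(N-1)}$. Applied with the curvature bound $-K^-$, the theorem states that
\[
-\cE(r^2,\phi)\leq\int\big(1+(N-1)\,\kappa r\coth(\kappa r)\big)\phi\,d\mu\qquad\text{for all }0\leq\phi\in\Lip_c(M),
\]
where $u\coth u$ equals $1$ at $u=0$. Since $u\coth u\leq1+u$ and $2r\leq1+r^2$, inequality \eqref{eq:weak} holds with
\begin{equation}\label{eq:const}
R=\infty,\qquad\lambda=\tfrac12\sqrt{(N-1)K^-},\qquad\nu=N+\lambda.
\end{equation}
This remains true for $N=1$, because the space is then $\mathrm{RCD}^*(K,N')$ for all $N'>1$ and we can let $N'\downarrow1$ in \eqref{eq:weak}.

\subsection{Exponential and exit time estimates}

We arrive at \cite[Theorems 2.2, 2.3 and 2.4]{TT}.

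\begin{theorem}
On an $\mathrm{RCD}^*(K,N)$ space, with $\nu$ and $\lambda$ given by \eqref{eq:const}, estimates \eqref{eq:exp} and \eqref{eq:conc} hold for every starting point, as does \eqref{eq:exit} for every finite $R>0$. In \eqref{eq:exp} one may replace $X_t$ by $X_{t\wedge\tau}$ for any stopping time $\tau$, in particular for the first exit time from a compact set.
\end{theorem}

\begin{proof}
We have verified (\textbf{P1})--(\textbf{P3}) and \eqref{eq:weak}, with $\lambda\geq0$. Therefore Theorem \ref{th:exp}, Corollary \ref{cor:conc} and Theorem \ref{th:exit} apply.
\end{proof}

\end{document}
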